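\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title[Tight Hamilton cycles in uniformly dense $3$-graphs]
{A short proof of the Lin--Wang--Zhou theorems on tight Hamilton cycles
in uniformly dense $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Wang and Zhou determined the minimum vertex degree that forces a tight
Hamilton cycle in a $3$-graph of uniform density $d>1/3$, and also the diagonal
threshold for minimum codegree. Their proofs rest on the hypergraph bandwidth
theorem and on several other results about hypergraphs. We give a short, direct
proof of both theorems. Apart from standard inequalities, it uses only
Szemer\'edi's regularity lemma for graphs.
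\end{abstract}

\maketitle

\section{Introduction}

We regard a $3$-graph $H$ on an $n$-set $V$ as a subset of $V^3$, each edge
contributing its six orderings. It is \emph{$(d,\mu)$-dense} if
\[
 |H\cap(X\times Y\times Z)|\ge d|X||Y||Z|-\mu n^3
 \qquad\text{for all }X,Y,Z\subseteq V.
\]
A \emph{tight Hamilton cycle} is a cyclic ordering of $V$ in which every three
consecutive vertices form an edge. Write $\delta_1(H)$ for the least number of
edges containing a given vertex, and $\delta_2(H)$ for the least number
containing two given distinct vertices. Put
\[
 f(d)=\frac{1-\sqrt{(4d-1)/3}}2,
\]
and let $\kappa=0.3176\ldots$ be the real solution of $\kappa=(1-\kappa)^3$.
Lin, Wang and Zhou \cite{LWZ} proved the following two theorems.

\begin{theorem}\label{thm:vertex}
For every $d\in(1/3,1]$ and $\alpha>f(d)$ there are $\mu>0$ and $n_0$ such that
every $(d,\mu)$-dense $3$-graph $H$ on $n\ge n_0$ vertices with
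$\delta_1(H)\ge\alpha\binom{n-1}2$ has a tight Hamilton cycle.
\end{theorem}

\begin{theorem}\label{thm:codegree}
For all $d,\alpha>\kappa$ there are $\mu>0$ and $n_0$ such that every
$(d,\mu)$-dense $3$-graph $H$ on $n\ge n_0$ vertices with
$\delta_2(H)\ge\alpha n$ has a tight Hamilton cycle.
\end{theorem}

Neither $f(d)$ nor $\kappa$ can be replaced by a smaller number; see the
constructions in \cite{LWZ}. Theorem~\ref{thm:vertex} answers a question of
Ara\'ujo, Piga and Schacht \cite{APS}.

\subsection*{Previous proofs}
The proofs in \cite{LWZ} first find a dominant tight component. This uses the
Kruskal--Katona theorem, multicolour regularity, and structure theorems for
weighted colourings with arbitrarily many colours. The cycle is then obtained
from the hypergraph bandwidth theorem of Lang and Sanhueza-Matamala \cite{LS}.
Checking its hypotheses takes two inheritance lemmas, a packing theorem of Lenz
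and Mubayi \cite{LM}, and the uniform Tur\'an density of the tight $7$-cycle
\cite{BCKMM}. We know of no other proof of Theorem~\ref{thm:vertex}.

For codegrees more is known. Shu \cite{Shu} determined the threshold at every
density, which strengthens Theorem~\ref{thm:codegree}. Chen, Han and Liu
\cite{CHL} showed that $\alpha>1/3$ suffices at every positive density. Both
papers use hypergraph regularity in the form of regular slices, and for
$d\le1/3$ Shu also uses \cite{LS}. We do not reprove these results.

\subsection*{What is new}
Our contribution is a proof of Theorems~\ref{thm:vertex} and~\ref{thm:codegree},
at full strength, that quotes no theorem about hypergraphs. It has three short
ingredients.
\begin{itemize}
\item To find the dominant component, two colours suffice. We apply the density
condition to triples of clusters \emph{with a repeated cluster}. Three quadratic
inequalities then replace the weighted clique theorem of \cite{LWZ} and its
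robust version (Section~\ref{sec:dominant}).
\item The same device, applied to a single regular pair, shows that the component
has walks of every length modulo $3$ between any two of its ordered pairs
(Section~\ref{sec:flexible}).
\item After deleting a few edges from an arbitrary $3$-graph, walks can be turned
into short paths that avoid any small set (Section~\ref{sec:cleaning}).
\end{itemize}
The deletion preserves uniform density, so we can do it first and look for the
component afterwards. This gives the connections between prescribed ends that
\cite{LWZ} names as the obstacle to the absorption method. A standard absorption
argument then proves Theorem~\ref{thm:vertex} (Section~\ref{sec:absorption}).
Theorem~\ref{thm:codegree} needs one more two-colour lemma
(Section~\ref{sec:codegree}).

\subsection*{Borrowed ideas}
The search for a dominant component, and the bound on the sum of the three
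densities of a triangle in Lemma~\ref{lem:dominant}, come from \cite{LWZ}.
Components are merged into two colours by Lang, Schacht and Volec \cite{LSV}.
Kam\v{c}ev, Letzter and Pokrovskiy \cite{KLP} and Sankar \cite{San} delete edges
in order to shorten walks, and Sankar studies walks through the action of the
symmetric group on ordered edges. Sets like $T$ in Lemma~\ref{lem:codegree}
appear in \cite{CHL,LWZ}. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi
\cite{RRS}. Our absorbers are of the kind used in \cite{APS}, and we use several
scales of connectivity as in \cite{RRRSS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large in terms of all constants, and $O(\cdot)$ hides only
absolute constants. Pairs are ordered unless stated otherwise. The
\emph{codegree} of $(x,y)$ is the number of $z$ with $(x,y,z)\in H$. The
\emph{shadow} $\partial H\subseteq V^2$ is the set of pairs of positive codegree.
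The \emph{link} of $v$ is $L_v=\{(x,y):(v,x,y)\in H\}$.

Call two edges adjacent if they share two vertices. The resulting connected
classes of edges are the \emph{tight components}; their shadows are disjoint.
A \emph{walk} of \emph{order} $k$ from $(v_1,v_2)$ to $(v_{k-1},v_k)$ is a
sequence $v_1\dots v_k$ in which every three consecutive vertices form an edge.
Its \emph{interior} is $\{v_3,\dots,v_{k-2}\}$. It is a \emph{path} if its
vertices are distinct.

\subsection*{Regularity}
In a graph, a pair $(A,B)$ of disjoint sets with edge density $w$ is
\emph{$\eta$-regular} if $\bigl|e(A',B')-w|A'||B'|\bigr|\le\eta|A||B|$ for all
$A'\subseteq A$ and $B'\subseteq B$. We use Szemer\'edi's lemma in the following
form.

\smallskip
\emph{For every $\eta>0$ there is $M$ with the following property. Given at most
six graphs on $V$ and a set $X\subseteq V$, there are disjoint clusters
$V_1,\dots,V_m$ of a common size $q$, with $m\le M$, that cover all but $\eta n$
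vertices. Each cluster lies inside or outside $X$. For each $a\in[m]$, all but at
most $\eta m$ indices $b\in[m]$ are such that $b\ne a$ and $(V_a,V_b)$ is
$\eta$-regular in all the graphs.}
\smallskip

This follows from the usual many-colour form \cite{KS} by discarding the clusters
that lie in many irregular pairs. We call $ab$ \emph{regular} if it is as in the
last sentence of the lemma.

Let $A,B,D$ be clusters, where $A=B$ is allowed. Suppose that $(A,D)$ is
$\eta$-regular of density $w$ in a graph $G$, and $(B,D)$ is $\eta$-regular of
density $w'$ in a graph $G'$. Then, for every $D'\subseteq D$,
\begin{equation}\label{eq:count}
 \sum_{(x,y)\in A\times B}
 \Bigl||N_G(x)\cap N_{G'}(y)\cap D'|-ww'|D'|\Bigr|\le4\eta q^3.
\end{equation}
Indeed, for any $D''\subseteq D$, splitting $A$ by the sign of the error gives
$\sum_{x\in A}\bigl||N_G(x)\cap D''|-w|D''|\bigr|\le2\eta q^2$. Apply this with
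$D''=N_{G'}(y)\cap D'$ for each $y$, and then apply its analogue for $G'$ to $D'$.

\subsection*{Splittings}
A \emph{splitting} of $H$ is a symmetric red--blue colouring of $V^2$, diagonal
included, in which every edge of $H$ is a monochromatic triangle. Thus every edge
is red or blue.

Given a splitting of a $(d,\mu)$-dense $H$ and a small $\eta>0$, apply the
regularity lemma to the red graph. Let $w_{ab}$ be the proportion of red pairs in
$V_a\times V_b$, for all $a,b\in[m]$, \emph{including $a=b$}. We always take
$\mu\le\eta/(2M)^3$, so that $\mu n^3\le\eta q^3$. Counting the triples of $H$ in
$V_a\times V_b\times V_c$ by \eqref{eq:count}, once in each colour, gives
\begin{equation}\label{eq:triangle}
 w_{ab}w_{ac}w_{bc}+(1-w_{ab})(1-w_{ac})(1-w_{bc})\ge d-9\eta
 \quad\text{if $ac$ and $bc$ are regular.}
\end{equation}
Nothing is assumed here about $ab$.

If $ab$ is regular too, then \eqref{eq:count} shows that, for subsets $X_a,Y_b,Z_c$
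of the three clusters, $X_a\times Y_b\times Z_c$ contains at most
$(1-w_{ab})(1-w_{ac})(1-w_{bc})|X_a||Y_b||Z_c|+5\eta q^3$ blue triangles.
Summing over $a,b,c$, we obtain for any $\beta\ge0$:
\begin{equation}\label{eq:red}
 \parbox{0.84\textwidth}{if $(1-w_{ab})(1-w_{ac})(1-w_{bc})\le\beta$ for all but
 $O(\eta)m^3$ triples $(a,b,c)$, then the red edges form a
 $(d-\beta,O(\eta))$-dense $3$-graph.}
\end{equation}

Finally, partition $V^2$ into \emph{pieces}: the shadows of the tight components,
and the sets $\{(x,y),(y,x)\}$ outside $\partial H$. Any union of pieces,
coloured against its complement, is a splitting. List the pieces in any order,
and let $G$ be the first at which the running total of sizes exceeds $n^2/2$.
This gives a partition
\begin{equation}\label{eq:median}
 V^2=G^-\cup G\cup G^+,\qquad |G^-|,|G^+|\le n^2/2,
\end{equation}
in which $G$ is a single piece and $G^-,G^+$ are unions of pieces.

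\section{The dominant component}\label{sec:dominant}

\begin{lemma}\label{lem:dominant}
Let $d\in(1/3,1]$ and $\rho=1-f(d)$. For every $\eps>0$ there is $\mu>0$ such that
every $(d,\mu)$-dense $3$-graph has an $(8/27,\eps)$-dense tight component $C$
with $|\partial C|\ge(\rho-\eps)n^2$.
\end{lemma}

\begin{proof}
As $\rho>2/3$, we may assume $\rho-\eps>2/3$. Call a colour of a splitting
\emph{dominant} if it has at least $(\rho-\eps)n^2$ pairs and its edges are
$(8/27,\eps)$-dense. It suffices to show that every splitting has a dominant
colour. Indeed, the complements of $G^-$ and $G^+$ in \eqref{eq:median} are then
dominant, so $|G^\pm|<n^2/3$ and $|G|>n^2/3$. Hence the complement of $G$ is not
dominant. So $G$ is dominant, and it is the shadow of the required component.

Fix a splitting. Take $\eta$ small in terms of $d$ and $\eps$, with
$d':=d-9\eta>1/3$, and put $s_{ab}=2w_{ab}-1\in[-1,1]$. Then \eqref{eq:triangle}
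reads
\begin{equation}\label{eq:signs}
 s_{ab}s_{ac}+s_{ab}s_{bc}+s_{ac}s_{bc}\ge4d'-1>\tfrac13
 \quad\text{if $ac$ and $bc$ are regular.}
\end{equation}

We claim that $s$ is positive on all regular pairs or negative on all of them.
Suppose that $ac$ and $bc$ are regular and $x:=s_{ac}\ge0\ge s_{bc}=:y$. Put
$z=s_{ab}$ and $u=s_{cc}$. Applying \eqref{eq:signs} to $(a,b,c)$, $(c,c,a)$ and
$(c,c,b)$ gives
\[
 xy+z(x+y)>\tfrac13,\qquad x(x+2u)>\tfrac13,\qquad y(y+2u)>\tfrac13.
\]
By the symmetry $(x,y,z,u)\mapsto(-y,-x,-z,-u)$ we may assume $x+y\ge0$. The first
inequality gives $\frac13<x(1+y)+y\le1+2y$, so $|y|<\frac13$. The second gives
$x+2u>\frac13$, so $u>-\frac13$. But then
\[
 y(y+2u)=|y|(|y|-2u)\le\tfrac13\bigl(\tfrac13+\tfrac23\bigr)=\tfrac13,
\]
contradicting the third. So the regular pairs at any one index have the same
nonzero sign. Any two indices have a common regular partner, and the claim
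follows.

Swapping the colours if necessary, let the sign be positive. Put
$\rho'=1-f(d')>2/3$. If $ab$, $ac$ and $bc$ are all regular, then
\eqref{eq:signs} and the inequality $(x+y+z)^2\ge3(xy+xz+yz)$ give
$s_{ab}+s_{ac}+s_{bc}\ge\sqrt{3(4d'-1)}$, that is,
\[
 w_{ab}+w_{ac}+w_{bc}\ge3\rho'.
\]
This holds for all but $3\eta m^3$ triples. By averaging, there are at least
$(\rho'-O(\eta))n^2\ge(\rho-\eps)n^2$ red pairs. By the AM--GM inequality, the same
triples satisfy $(1-w_{ab})(1-w_{ac})(1-w_{bc})\le1/27$. Since $d-1/27>8/27$,
\eqref{eq:red} shows that red is dominant.
\end{proof}

\section{Walks of every order modulo three}\label{sec:flexible}

A tight component $C$ is \emph{flexible} if, for all $e,e'\in\partial C$ and
$r\in\Z_3$, it contains a walk from $e$ to $e'$ of order $r$ modulo $3$. For
Theorem~\ref{thm:vertex} we need the next lemma only with $T=V$.

\begin{lemma}\label{lem:flexible}
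There is an absolute constant $\eps_0>0$ with the following property. Let $C$ be
a tight component and let $T\subseteq V$ with $|T|\ge n/7$. If
\[
 |C\cap(X\times Y\times Z)|\ge\tfrac8{27}|X||Y||Z|-\eps_0n^3
 \qquad\text{for all }X,Y,Z\subseteq T,
\]
then $C$ is flexible.
\end{lemma}

\begin{proof}
A \emph{move} changes one coordinate of a triple in $C\subseteq V^3$ so that the
result is again in $C$. Divide $C$ into \emph{classes} of triples connected by
moves. Since $C$ is a tight component, each class contains an ordering of every
edge. So there are at most six classes, and the permutations of the three
coordinates act transitively on them. We show that there is only one class.

Split $T$ into halves $T_1,T_2$. For each class $K$, let $G_K$ be the graph joining
$x\in T_1$ to $y\in T_2$ whenever $(x,y,z)\in K$ for some $z$. These graphs are
edge-disjoint. The regularity lemma on $T$, with $\eta=1/1000$, gives clusters
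$A\subseteq T_1$ and $B\subseteq T_2$ of size $q\ge n/(14M)$ such that $(A,B)$ is
$\eta$-regular in every $G_K$. Its densities $w_K$ satisfy $\sum_Kw_K\le1$. Take
$\eps_0=\eta/(14M)^3$.

Let $\sigma$ swap the first and third coordinates. For fixed $x,x'\in A$, all
triples $(x,y,x')\in C$ lie in one class $K$. If such a triple has $y\in B$, then
$xy\in G_K$ and $x'y\in G_{\sigma K}$. Applying \eqref{eq:count} for each class,
we get
\[
 \bigl(\tfrac8{27}-\eta\bigr)q^3\le|C\cap(A\times B\times A)|
 \le\bigl(\max_Kw_Kw_{\sigma K}+24\eta\bigr)q^3.
\]
So $w_Kw_{\sigma K}>1/4$ for some $K$. As the densities sum to at most $1$, this
forces $\sigma K=K$ and $w_K>1/2$.

Let $\tau$ swap the second and third coordinates. The same argument for
$A\times B\times B$, fixing the two vertices in $B$, gives a class $K'$ with
$\tau K'=K'$ and $w_{K'}>1/2$. Necessarily $K'=K$. Since $\sigma$ and $\tau$
generate all permutations of the coordinates, $K$ is the only class.

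If $(x,y,z)$ and $(x',y',z')$ differ by a move, then $xyzx'y'z'$ is a walk. Hence
there is a walk of order divisible by $3$ that begins with any given triple of
$C$ and ends with any given triple of $C$. Let $e'=(u,v)$ and $(t,u,v)\in C$.
Begin with a triple extending $e$. End with $tuv$; or end with $vtu$ and append
$v$; or end with $uvt$ and append $uv$. These three walks have all three orders
modulo $3$.
\end{proof}

\section{From walks to paths}\label{sec:cleaning}

A set $G\subseteq\partial H$ is \emph{$\zeta$-linked} in $H$ if the following holds
for all disjoint $e,e'\in G$, all $r\in\Z_3$ and all $W\subseteq V$ with
$|W|\le\zeta n$: there is a path in $H$ from $e$ to $e'$ whose interior avoids $W$
and whose order is at most $1/\zeta$ and congruent to $r$ modulo $3$.

\begin{lemma}\label{lem:cleaning}
For every $\gamma\in(0,1)$ there is $\zeta>0$ such that every $3$-graph $H$ has a
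subgraph $H'$ with $|H\setminus H'|\le30\gamma n^3$ and the following properties.
Every pair in $\partial H'$ has codegree at least $\zeta n$ in $H'$, and the shadow
of every flexible tight component of $H'$ is $\zeta$-linked in $H'$.
\end{lemma}

\begin{proof}
Associate with a $3$-graph the digraph on the $3n^2$ \emph{states}
$(x,y,i)\in V^2\times\Z_3$ that has an arc $(x,y,i)\to(y,z,i+1)$ whenever $xyz$ is
an edge. The in-degree and the out-degree of $(x,y,i)$ both equal the codegree of
$(x,y)$. So equally many arcs enter and leave any set of states.

Starting with $H$, perform the following operations for as long as possible,
updating the digraph each time.
\begin{enumerate}
\item[(a)] If a pair has positive codegree less than $\gamma n$, delete all edges
containing it.
\item[(b)] If a weak component of the digraph has a partition $S\cup S'$ with
fewer than $\gamma|S||S'|/n$ arcs between $S$ and $S'$, delete the edges that give
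rise to these arcs.
\end{enumerate}
Operation (a) deletes at most $\gamma n^3/2$ edges in total. Any two states are
separated by (b) at most once, so (b) deletes at most
$(\gamma/n)\binom{3n^2}2\le9\gamma n^3/2$ edges in total. The final $3$-graph $H'$
has therefore lost at most $5\gamma n^3$ edges, or $30\gamma n^3$ triples. Its
positive codegrees are at least $\gamma n$. Put $\xi=\gamma^5/16$ and
$\zeta=\xi/4$.

Let $e,e'$ be disjoint pairs in the shadow of a flexible component of $H'$, and
let $r$ and $W$ be given. Walks from $e$ to $e'$ of order $r$ modulo $3$
correspond to directed walks from $(e,0)$ to $(e',r-2)$. So these two states lie
in the same weak component. Let $S_0$ be the set of states reached from $(e,0)$
in exactly two steps. Let $Q$ be the set of states from which $(e',r-2)$ is
reached in exactly two steps. The codegree bound gives
$|S_0|,|Q|\ge\gamma^2n^2$.

Obtain $S_{j+1}$ from $S_j$ by adding every state with at least $\xi n$
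in-neighbours in $S_j$. Suppose that $|Q\setminus S_j|\ge\gamma^2n^2/2$. Since (b)
does not apply, the number of arcs leaving $S_j$ is at least
\[
 \frac{\gamma}{2n}\cdot\gamma^2n^2\cdot\frac{\gamma^2n^2}2=4\xi n^3.
\]
At most $3n^2\cdot\xi n$ of them end outside $S_{j+1}$, and in-degrees are at most
$n$. Hence $|S_{j+1}\setminus S_j|\ge\xi n^2$. It follows that
$|Q\cap S_j|\ge\gamma^2n^2/2$ for some $j\le3/\xi$.

At most $2(\zeta n+4)n$ states of $Q$ have a vertex in $W\cup e\cup e'$, so we can
choose a state in $Q\cap S_j$ that has none. Walk backwards from it to $S_0$, in at
most $j$ steps, going from a state in $S_{h+1}\setminus S_h$ to an in-neighbour in
$S_h$. Each step introduces one vertex, for which there are at least $\xi n$
choices. So we can always choose a new vertex outside $W\cup e\cup e'$. Adding $e$
at the front and $e'$ at the back gives the required path, of order at most
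$j+6\le1/\zeta$.
\end{proof}

\section{Absorption and the proof of Theorem~\ref{thm:vertex}}
\label{sec:absorption}

Call a subgraph $C\subseteq H$ a \emph{$(\nu,\eps,\zeta)$-core} of $H$ if
\begin{enumerate}
\item[(C1)] $\partial C$ is $\zeta$-linked in $H$, and its pairs have codegree at
least $\zeta n$ in $H$;
\item[(C2)] $C$ is $(\nu,\eps)$-dense;
\item[(C3)] $|\partial C|\ge(\frac12+\nu)n^2$, and
$|\partial C\cap L_v|\ge\nu n^2$ for every $v\in V$, where $L_v$ is the link in
$H$.
\end{enumerate}
The cores we find have $\zeta$ much smaller than $\eps$. We therefore use three of
them: two to build absorbers, and one to cover most vertices by paths.

\begin{lemma}\label{lem:absorption}
For every $\nu\in(0,1)$ and every function $\zeta\colon(0,1)\to(0,1)$ there are
$\eps_1,\eps_2,\eps_3\in(0,1)$ such that the following holds for large $n$. If $H$
has a $(\nu,\eps_i,\zeta(\eps_i))$-core $C_i$ for each $i=1,2,3$, then $H$ has a
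tight Hamilton cycle.
\end{lemma}

\begin{proof}
Write $\zeta_i=\min\{\nu/2,\zeta(\eps_1),\dots,\zeta(\eps_i)\}$ and define, in
this order,
\[
 \eps_1=\frac12,\quad \lambda=\frac{\nu\zeta_1}2,\quad
 \eps_2=\frac{\nu\lambda^3}2,\quad \beta=\frac{\eps_2^{27}\lambda^{12}}2,\quad
 \theta=\frac{\beta\zeta_2^2}{10^4},\quad p=\frac{\beta\theta}5,\quad
 \eps_3=\frac{\nu p^3}2.
\]
Put $G_i=\partial C_i$. By (C3), $|G_i\cap G_j|\ge2\nu n^2$. To join $e\in G_i$ to
$e'\in G_j$ avoiding a set $W$ with $|W|\le\nu n/2$, choose $g\in G_i\cap G_j$
disjoint from $W\cup e\cup e'$. Join $e$ to $g$ avoiding $W\cup e'$. Then join $g$
to $e'$, with the appropriate order modulo $3$, avoiding $W$ and the first path.
This shows that $G_1\cup G_2$ is $(\zeta_2/2)$-linked and that
$G:=G_1\cup G_2\cup G_3$ is $(\zeta_3/2)$-linked.

\smallskip\noindent\emph{The reservoir.}
For disjoint $e,e'\in G$ and $r\in\Z_3$, repeated use of linkedness gives a list of
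$\lfloor\zeta_3^2n/4\rfloor$ paths from $e$ to $e'$ with disjoint interiors, each of
order at most $2/\zeta_3$ and congruent to $r$. Put each vertex into a set $R$
independently with probability $p$. The interiors in one list lie in $R$
independently, each with probability at least $p^{2/\zeta_3}$. By Chernoff's bound
we can fix $R$ so that $|R|\le2pn$ and each of the at most $3n^4$ lists has
linearly many members with interior in $R$. Thus any bounded number of
connections between pairs of $G$ can be made with disjoint interiors in $R$, and
with prescribed orders modulo $3$.

\smallskip\noindent\emph{Absorbers.}
An \emph{absorber} for $(v_1,v_2,v_3)\in V^3$ is a $21$-tuple of distinct vertices
that forms four paths
\[
 x_1x_2x_3y_1y_2y_3\qquad\text{and}\qquad a_ib_iu_ia_i'b_i'\quad(i=1,2,3),
\]
with all end pairs in $G_1\cup G_2$, such that
\[
 x_1x_2x_3u_1u_2u_3y_1y_2y_3\qquad\text{and}\qquad a_ib_iv_ia_i'b_i'\quad(i=1,2,3)
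\]
are walks. Switching from the first four sequences to the second four keeps all
end pairs and adds exactly the vertices $v_1,v_2,v_3$.

To count absorbers we use a standard fact, which follows from $k$ applications of
Jensen's inequality: if $F\subseteq V^k$ and $|F|\ge\delta n^k$, then at least
$\delta^{t^k}n^{kt}$ arrays $(z_{ij})\in V^{k\times t}$ satisfy
$\prod_{i=1}^k\{z_{i1},\dots,z_{it}\}\subseteq F$.

For each $v$, (C1) and (C3) give
$\sum_u|L_u\cap L_v\cap G_1|\ge\nu n^2\cdot\zeta_1n=2\lambda n^3$. So the set
\[
 U_v=\{u:|L_u\cap L_v\cap G_1|\ge\lambda n^2\}
\]
has at least $\lambda n$ elements. By (C2), the set
$F=C_2\cap(U_{v_1}\times U_{v_2}\times U_{v_3})$ has at least $\eps_2n^3$ elements.
Hence there are at least $\eps_2^{27}n^9$ choices of the $x_i,u_i,y_i$ with
$\prod_{i=1}^3\{x_i,u_i,y_i\}\subseteq F$. Given these, for each $i$ there are at
least $\lambda^4n^4$ choices of $a_i,a_i',b_i,b_i'$ with
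$\{a_i,a_i'\}\times\{b_i,b_i'\}\subseteq L_{u_i}\cap L_{v_i}\cap G_1$. Only
$O(n^{20})$ tuples repeat a vertex, so every triple has at least $\beta n^{21}$
absorbers.

\smallskip\noindent\emph{The absorbing path.}
Choose $N=\lfloor\theta n\rfloor$ tuples from $V^{21}$ uniformly and independently.
By Chernoff's bound, with probability $1-o(1)$ every triple has at least
$\beta N/2$ absorbers among them. The expected number of chosen tuples that meet
$R$ or another chosen tuple is at most $(42p+441\theta)N\le\beta N/8$. So with
probability at least $1/2$ there are at most $\beta N/4$ such tuples. Fix an
outcome with both properties. Discard these tuples, and also those that are not
absorbers for any triple. The remaining absorbers are disjoint and avoid $R$, and
every triple has at least $\beta N/4\ge pn$ of them.

Join their at most $4N$ paths, one at a time, into a single path $P_0$ that avoids
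$R$. This is possible because $G_1\cup G_2$ is $(\zeta_2/2)$-linked, and we never
have to avoid more than $|R|+21N+8N/\zeta_2\le\zeta_2n/2$ vertices.

\smallskip\noindent\emph{Covering and closing.}
By (C2), any set of at least $pn$ vertices spans at least $\eps_3n^3/6$ edges of
$C_3$. Among these edges, repeatedly delete all those through a pair of positive
codegree less than $\eps_3n/3$. Fewer than $\eps_3n^3/6$ edges are deleted, so
some remain. A maximal path in what remains has at least $\eps_3n/3$ vertices, and
its end pairs lie in $G_3$. Hence we can greedily cover all but $pn$ vertices of
$V\setminus(R\cup V(P_0))$ by at most $3/\eps_3$ disjoint such paths.

Join these paths and $P_0$ into a tight cycle through $R$. Choose the order of the
last connection so that the number of vertices outside the cycle is divisible by
$3$. There are at most $pn+|R|\le3pn$ such vertices. Split them into at most $pn$
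triples, greedily assign to each triple its own absorber in $P_0$, and switch
these absorbers. The result is a tight Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Put $\rho=1-f(d)>2/3$ and $\nu=\min\{1/10,(\alpha+\rho-1)/3\}>0$. It suffices to
find, for every $\eps>0$, constants $\zeta,\mu>0$ such that every $H$ as in the
theorem has a $(\nu,\eps,\zeta)$-core. We can then apply
Lemma~\ref{lem:absorption}, taking the least of the three values of $\mu$ that
belong to $\eps_1,\eps_2,\eps_3$.

We may assume $\eps\le\min\{\eps_0,\nu/2\}$. Let $\mu_0<1$ be given by
Lemma~\ref{lem:dominant}, and put $\mu=\gamma=\mu_0/31$. Take $\zeta$ and $H'$ from
Lemma~\ref{lem:cleaning}. Then $H'$ is $(d,\mu_0)$-dense, so it has an
$(8/27,\eps)$-dense tight component $C$ with
\[
 |\partial C|\ge(\rho-\eps)n^2\ge(\tfrac12+\nu)n^2.
\]
In particular (C2) holds. By Lemma~\ref{lem:flexible}, $C$ is flexible, so (C1)
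holds. Finally, every link of $H$ has at least $\alpha(n-1)(n-2)$ pairs, so
$|\partial C\cap L_v|\ge(\alpha+\rho-1-\eps-o(1))n^2\ge\nu n^2$. This gives (C3).
\end{proof}

\section{The codegree theorem}\label{sec:codegree}

Only Lemma~\ref{lem:dominant} needs a replacement. The numerical estimates below
use $0.317<\kappa<0.318$.

\begin{lemma}\label{lem:codegree}
For all $d\in(\kappa,1]$ and $\eps>0$ there is $\mu>0$ with the following property.
Suppose that $H$ is $(d,\mu)$-dense and that all but $\mu n^2$ pairs have codegree
at least $dn$. Then $H$ has a tight component $C$ such that
\begin{enumerate}
\item[(i)] $C$ is $(d-\kappa,\eps)$-dense;
\item[(ii)] $|\partial C|\ge0.505n^2$;
\item[(iii)] for some $T\subseteq V$ with $|T|\ge n/7$, all but $\eps n^2$ pairs of
$T\times V$ lie in $\partial C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $3\eps<(d-\kappa)/49$. Now call a colour of a splitting
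\emph{dominant} if its edges and its pairs satisfy (i)--(iii) in place of $C$ and
$\partial C$. Again it suffices to show that every splitting has a dominant colour.
Indeed, the complements of $G^-$ and $G^+$ in \eqref{eq:median} are then dominant,
with sets $T^-$ and $T^+$ as in (iii). So all but $2\eps n^2$ pairs of
$T^-\times T^+$ lie in $G$. The edges whose pairs lie outside $G$ therefore violate
(i) on $T^-\times T^+\times V$, and so $G$ is dominant.

Fix a splitting. Take $\delta$ small in terms of $d$ and $\eps$, then $\eta$ much
smaller, and define $w_{ab}$ as in Section~\ref{sec:prelim}. Write $\E_c$ for the
average over $c\in[m]$. Throughout, $a=b$ is allowed.

Sum the codegrees of the red pairs in $V_a\times V_b$. The sum is at least
$(w_{ab}d-\eta)q^2n$ by hypothesis. It is at most
$(w_{ab}\E_cw_{ac}w_{bc}+7\eta)q^2n$ by \eqref{eq:count}, since every edge through
a red pair is red. As $d-8\eta/\delta>\kappa$, this and the same count in blue give
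\begin{equation}\label{eq:codeg}
 \begin{aligned}
 \E_c\,w_{ac}w_{bc}&>\kappa&&\text{if }w_{ab}\ge\delta,\\
 \E_c\,(1-w_{ac})(1-w_{bc})&>\kappa&&\text{if }w_{ab}\le1-\delta.
 \end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1: there are three kinds of pairs.}
Suppose $w_{ab}\ge\delta$. By \eqref{eq:codeg}, some $c$ with $ac$ and $bc$ regular
has $g:=\sqrt{w_{ac}w_{bc}}\ge1/2$. We have $(1-w_{ac})(1-w_{bc})\le(1-g)^2$. So
\eqref{eq:triangle} and convexity in $g\in[1/2,1]$ give
\[
 \kappa<w_{ab}g^2+(1-w_{ab})(1-g)^2\le\max\{1/4,w_{ab}\},
\]
whence $w_{ab}>\kappa$. The same holds in blue. Thus every pair $ab$ of indices is
\emph{red} ($w_{ab}>1-\delta$), \emph{blue} ($w_{ab}<\delta$) or \emph{mixed}
($\kappa<w_{ab}<1-\kappa$).

\smallskip\noindent\emph{Step 2: excluding blue pairs.}
If $ab$ is red and $ac,bc$ are regular, then \eqref{eq:triangle} gives
$w_{ac}w_{bc}\ge d-9\eta-\delta>\kappa$, so
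\begin{equation}\label{eq:solid}
 w_{ac}+w_{bc}>2\sqrt\kappa>1.12.
\end{equation}
If instead $ab$ is blue, then by symmetry $w_{ac}+w_{bc}<0.88$.

If there is a red pair, fix one, $ab$, and let $I$ be the set of $c$ with $ac$ and
$bc$ regular. No pair $cc'\in I^2$ is blue, since otherwise
$w_{ac}+w_{bc}+w_{ac'}+w_{bc'}$ would be both greater and less than $2$. If there
is no red pair, swap the colours and let $I=[m]$. In both cases
$|I|\ge(1-2\eta)m$ and $w>\kappa$ throughout $I^2$. Since $(1-\kappa)^3=\kappa$,
\eqref{eq:red} shows that the red edges satisfy (i).

\smallskip\noindent\emph{Step 3: locating the mixed pairs.}
Let $S$ be the set of $a\in I$ such that $ab$ is mixed for some $b\in I$. For such
$a$ and $b$, \eqref{eq:codeg} gives
\[
 \kappa<\E_c(1-w_{ac})(1-w_{bc})\le(1-\kappa)\E_c(1-w_{ac})+2\eta,
\]
so $\E_cw_{ac}<0.54$. By \eqref{eq:solid}, a red pair $ab$ has
$\E_c(w_{ac}+w_{bc})>1.1$. Hence every pair in $S^2$ is mixed. If $S$ is nonempty,
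take $a\in S$ and add the two inequalities \eqref{eq:codeg} for the pair $aa$:
\[
 2\kappa<1-2\,\E_cw_{ac}(1-w_{ac})\le1-2\kappa(1-\kappa)|S|/m.
\]
So in all cases $|S|<0.85m$.

Every pair in $I^2\setminus S^2$ is red. The number of blue pairs of vertices is
therefore at most
\[
 \bigl(0.85^2(1-\kappa)+\delta+O(\eta)\bigr)n^2<0.495n^2,
\]
which gives (ii). The set $T=\bigcup_{a\in I\setminus S}V_a$ has at least
$(0.15-O(\eta))n\ge n/7$ vertices, and $T\times V$ contains at most
$(\delta+O(\eta))n^2\le\eps n^2$ blue pairs. This gives (iii), so red is dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
The statement is vacuous if $\alpha\ge1$. Decreasing $d$, we may thus assume
$\kappa<d<\alpha<1$. Put $\nu=\min\{d-\kappa,1/200\}$. As before, it suffices to
find for every $\eps\le\min\{\nu,\eps_0/2\}$ constants $\zeta,\mu>0$ such that
every $H$ as in the theorem has a $(\nu,\eps,\zeta)$-core.

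Let $\mu_0\le\eps$ be given by Lemma~\ref{lem:codegree}, and put
$\mu=\gamma=\mu_0(\alpha-d)/31$. Take $\zeta$ and $H'$ from
Lemma~\ref{lem:cleaning}. Then $H'$ is $(d,\mu_0)$-dense, and at most
$n+30\gamma n^2/(\alpha-d)\le\mu_0n^2$ pairs have codegree less than $dn$ in $H'$.
Apply Lemma~\ref{lem:codegree} to $H'$ to obtain $C$ and $T$. Then (C2) holds by
(i).

By (iii), at most $\eps n^3$ triples of $H'\cap T^3$ lie outside $C$. Since
$d>8/27$ and $\mu_0+\eps\le\eps_0$, Lemma~\ref{lem:flexible} shows that $C$ is
flexible. So (C1) holds.

Finally, every link $L_v$ of $H$ has at least $(|T|-1)\alpha n\ge n^2/25$ pairs in
$T\times V$. By (iii), $|\partial C\cap L_v|\ge(1/25-\eps)n^2\ge\nu n^2$. Together
with (ii), this gives (C3).
\end{proof}

\end{document}
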